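\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBR}{\mathrm{IBr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sgn}{\mathbf{sgn}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\MB}{\mathbf{M}}
\newcommand{\lam}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

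\title[Representation Growth in Different Characteristics]
{Representation Growth of Finite Groups in Different Characteristics
and a Polynomial Fong--Swan Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The complex representation growth of arithmetic and profinite groups has been
studied extensively, see \cite{LM,LL,AKOV,KPS}. Much less is known in positive
characteristic, where even the degrees of the irreducible representations are
usually out of reach. Guralnick, Larsen and Tiep \cite{GLT} obtained polynomial
bounds for two families: simple algebraic groups (counting restricted
representations), and covers of symmetric and alternating groups. For general
profinite groups, the work of Corob Cook, Kionke and Vannacci \cite{CKV} concerns
exponential bounds over finite fields.

In this paper we treat all finite groups. We show that, up to polynomial
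equivalence, complex representation growth controls the growth in characteristic
$p$, the only obstruction being composition factors of Lie type in characteristic
$p$. Conversely, the growth in any two positive characteristics controls the
complex growth, with no obstruction at all.

Write $R^0_n(G)$, respectively $R^p_n(G)$, for the number of irreducible complex
characters, respectively irreducible $p$-Brauer characters, of $G$ of degree at
most $n$. Set
$$\St_p(G) := \prod_S |S|_p,$$
where $S$ runs, with multiplicity, over the composition factors of $G$ which are
simple groups of Lie type in characteristic $p$. Thus $\St_p(G)$ is a product of
Steinberg degrees, and it equals $1$ if there are no such factors. Our first main
result is:

\begin{theor}\label{main1}
{\sl There is an absolute constant $C$ such that the following hold for every
finite group $G$ and every $n \geq 1$.

{\rm (i)} If $p$ is a prime and $N = n^C\,\St_p(G)$, then
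$R^p_n(G) \leq N \cdot R^0_N(G)$.

{\rm (ii)} If $p$ and $\ell$ are distinct primes, then
$R^0_n(G) \leq n^C \cdot R^p_n(G) \cdot R^\ell_n(G)$.}
\end{theor}

Part (i) comes from a statement about individual representations. By the
Fong--Swan theorem \cite[Theorem 10.1]{N}, the irreducible Brauer characters of a
$p$-solvable group lift to characteristic zero. For arbitrary groups we prove the
following substitute.

\begin{theor}\label{main2}
{\sl There is an absolute constant $C$ with the following property. For every
finite group $G$, every prime $p$ and every $\varphi \in \IBR_p(G)$, there exists
$\chi \in \Irr(G)$ whose reduction modulo $p$ contains $\varphi$ and which
satisfies
$$\chi(1) \leq \varphi(1)^C \cdot \St_p(G).$$
More generally, for any $B \geq 1$ one may omit from $\St_p(G)$ the composition
factors of order at most $B$, provided that $C$ is replaced by $C + \log_2 B$.}
\end{theor}

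In particular, one can always achieve $\chi(1) \leq \varphi(1)^C|G|_p$. Also,
every finite irreducible subgroup $G$ of $\GL_n(\overline{\FF}_p)$ is isomorphic
to an irreducible complex linear group of degree at most $n^C\St_p(G)$. When
$\St_p(G) = 1$, the theorem determines each Brauer character degree up to a fixed
power: it lies between $\chi(1)^{1/C}$ and $\chi(1)$, where $\chi$ is the smallest
ordinary character containing it.

The form of the bound cannot be improved. The group $\mathrm{PSL}_2(q)$, with
$q = p^f \geq 4$, has a nontrivial Brauer character of degree at most $3$, whereas
its nontrivial complex characters have degree at least $(q-1)/2$. So $\St_p(G)$
cannot be replaced by a smaller power of itself. For $p = 11$, the Janko group
$J_1$ has an irreducible Brauer character of degree $7$ and no nontrivial
irreducible complex character of degree less than $56$. Its direct powers show
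that $C > 2$, even if a constant factor is allowed. We do not compute a value for
$C$. The proofs use the classification of finite simple groups.

The only earlier general bounds of this kind that we know come from the modular
versions of Jordan's theorem \cite{BF,Co}, and these are at least factorial in
$\varphi(1)$. For symmetric groups, lower bounds on modular degrees were given in
\cite{J}, \cite[Theorem 5.1]{GLT} and \cite{KMT}. Those bounds are either
restricted to partitions with a long first row or at most exponential, so we need
a different argument here.

Let us say that a profinite group $G$ has {\it polynomial representation growth}
(PRG) in characteristic $p \geq 0$ if $R^p_n(G)$, which now counts representations
of finite continuous quotients, is bounded by a polynomial in $n$. The two
theorems above yield:

\begin{theor}\label{main3}
{\sl Let $G$ be a profinite group.

{\rm (i)} If $G$ has PRG in two distinct positive characteristics, then it has PRG
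in characteristic $0$.

{\rm (ii)} Suppose that $G$ has PRG in characteristic $0$, and that only finitely
many isomorphism types of simple groups of Lie type in characteristic $p$ occur as
composition factors of its finite continuous quotients. Then $G$ has PRG in
characteristic $p$.}
\end{theor}

So if the finiteness condition in (ii) holds for every $p$, then $G$ has PRG in
characteristic $0$ if and only if it has PRG in every characteristic, and it is
enough to test the characteristics $2$ and $3$. One prime does not suffice in (i),
as the $p$-adic integers show. Nor can the condition in (ii) be dropped: the group
$\prod_{f \geq 2}\SL_2(p^f)$ has PRG in characteristic $0$, but it has infinitely
many irreducible representations of degree $2$ in characteristic $p$.

Combining our results with those of \cite{LM} and \cite{GLT}, we obtain a bound for
arithmetic groups which is uniform in the characteristic.

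\begin{corol}\label{arith}
{\sl Let $\GC$ be a simply connected, absolutely almost simple algebraic group over
a number field $K$, and let $\Gamma$ be an infinite $S$-arithmetic subgroup of
$\GC(K)$ with finite congruence kernel. Then there are constants $a$ and $c$ such
that, for all primes $p$ and all $n \geq 1$, the group $\Gamma$ has at most $an^c$
irreducible representations of degree at most $n$ over $\overline{\FF}_p$.}
\end{corol}

\section{Symmetric and alternating groups}\label{sec-sym}

Let $\FF = \overline{\FF}_p$. Constants called absolute do not depend on $p$. For
an irreducible $\FF G$-module $V$, let $\La(V) = \La_G(V)$ be the least degree of a
complex character of $G$ whose reduction modulo $p$ contains $V$. A character of
least degree is irreducible, so Theorem \ref{main2} is an upper bound for $\La(V)$.
Note that $\La(V) = 1$ if $\dim V = 1$. The following rules will be used
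throughout the paper.

\begin{lemma}\label{rules}
{\sl Let $V$, $V_1$, $V_2$ be irreducible $\FF G$-modules, and let $W$ be an
irreducible $\FF H$-module, where $H \leq G$.

{\rm (i)} If $V$ is a composition factor of $\Ind^G_H(W)$, in particular if $W$ is
a submodule of $V{\downarrow_H}$, then $\La(V) \leq |G:H| \cdot \La(W)$.

{\rm (ii)} If $V$ is a composition factor of $V_1 \otimes V_2$, then
$\La(V) \leq \La(V_1)\La(V_2)$.

{\rm (iii)} If $K \lhd G$ acts trivially on $V$, then
$\La_G(V) \leq \La_{G/K}(V)$, with equality if $K$ is a $p'$-group.}
\end{lemma}

\begin{proof}
Reduction modulo $p$ commutes with induction, products and inflation. If $K$ is a
$p'$-group and $\chi \in \Irr(G)$ contains $V$, then $\chi{\downarrow_K}$ contains
$1_K$, and so $K \leq \ker\chi$ by Clifford's theorem.
\end{proof}

\subsection{Rows and columns}
Let $D^\lam$ be the irreducible $\FF\SSS_r$-module labeled by a $p$-regular
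partition $\lam \vdash r$. If $c_1 \geq \ldots \geq c_N > 0$ are the column lengths
of $\lam$ and $c_{N+1} = 0$, then $p$-regularity means that
$c_j - c_{j+1} \leq p-1$ for all $j$. If $\lam$ is a $p$-core, then $D^\lam$ is the
Specht module, and the hook formula gives its dimension. We say that an
irreducible $\FF\SSS_m$-module {\it occurs} in $D^\lam$ if $m \leq r$ and it is a
composition factor of $D^\lam{\downarrow_{\SSS_m}}$. This relation is transitive.

We quote two results. The first is a special case of Kleshchev's theorem on normal
nodes. The residue of the node in row $a$ and column $b$ is $b-a$ modulo $p$.

\begin{lemma}\label{normal} {\rm \cite[Theorem 1.4]{K}}
{\sl Let $A$ be a removable node of a $p$-regular partition $\lam$, and suppose
that no addable node above $A$ has the same residue as $A$. If
$\lam \setminus \{A\}$ is $p$-regular, then $D^{\lam\setminus\{A\}}$ occurs in
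$D^\lam$. \hfill $\Box$}
\end{lemma}

The second is Xu's description of the Mullineux map, which is defined by
$D^{\lam^\MB} \cong D^\lam \otimes \sgn$. By a {\it pass} over a sequence
$(c_1, \ldots, c_N)$ we mean the following operation. Start with $y = 0$. For
$j = N, N-1, \ldots, 1$ in turn, if $c_j + y \not\equiv 0 \pmod p$, then lower $c_j$
by $1$ and raise $y$ by $1$; otherwise do nothing.

\begin{lemma}\label{xu} {\rm \cite{Xu}, \cite[\S6]{BK}}
{\sl Let $p > 2$, and apply successive passes to the sequence of column lengths of
a $p$-regular partition $\lam$. Then the final value of $y$ in the $i$th pass is
the length of the $i$th column of $\lam^\MB$. \hfill $\Box$}
\end{lemma}

We also need two consequences of Schur--Weyl duality.

\begin{lemma}\label{rowcol}
{\sl Let $\lam \vdash r$ be $p$-regular.

{\rm (i)} If the rows of $\lam$ are divided into two partitions $\mu \vdash m$ and
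$\nu \vdash r-m$, then $D^\lam$ is a composition factor of
$\Ind^{\SSS_r}_{\SSS_m \times \SSS_{r-m}}(D^\mu \boxtimes D^\nu)$.

{\rm (ii)} If $\mu \vdash m$ is $p$-regular and is formed by some of the columns of
$\lam$, then $D^\mu$ occurs in $D^\lam$.}
\end{lemma}

\begin{proof}
Let $E$ be a vector space of dimension at least $r$. We use the following facts
about the Schur functor $f$, which sends a polynomial $\GL(E)$-module of degree $r$
to its $(1^r)$-weight space; see \cite[Chapter 6]{Gr}. It is exact, it carries
tensor products to induced outer products, and $f(M) \neq 0$ if and only if
$\Hom(M,E^{\otimes r}) \neq 0$. If $L(\lam')$ is the irreducible module whose highest
weight is the conjugate partition $\lam'$, then
$f(L(\lam')) \cong D^\lam \otimes \sgn$. In particular, $L(\lam')$ embeds in
$E^{\otimes r}$.

(i) Here $\lam' = \mu' + \nu'$, so $L(\lam')$ is a composition factor of
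$L(\mu') \otimes L(\nu')$. Now apply $f$.

(ii) Take $E = E_1 \oplus E_2$ with $\dim E_i = r$, and let $M$ be the component of
$L(\lam')$ of bidegree $(m,r-m)$ for $\GL(E_1) \times \GL(E_2)$. Let $\nu$ be formed
by the remaining columns. The weight $(\mu',\nu')$ is a permutation of $\lam'$ and
is dominant for $\GL(E_1) \times \GL(E_2)$. Hence a nonzero vector of this weight is
a maximal vector for this subgroup, and $L(\mu')$ is a $\GL(E_1)$-composition factor
of $M$.

Let $P$ be the projective cover of $L(\mu')$ among polynomial $\GL(E_1)$-modules.
Then $Y := \Hom_{\GL(E_1)}(P,M)$ is a nonzero $\GL(E_2)$-module. Since $M$ embeds in
a direct sum of copies of $E_1^{\otimes m} \otimes E_2^{\otimes (r-m)}$, the module
$Y$ embeds in a direct sum of copies of $E_2^{\otimes(r-m)}$. Thus $f(Y) \neq 0$.
In other words, $L(\mu')$ is a composition factor of the $(1^{r-m})$-weight space of
$M$ for $\GL(E_2)$. Applying the Schur functor of $\GL(E_1)$, we see that
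$D^\mu \otimes \sgn$ is a composition factor of $f(L(\lam')){\downarrow_{\SSS_m}}$.
\end{proof}

\subsection{A hook theorem}
For an irreducible $\FF\SSS_r$-module $D$, with $r \geq 1$, define
$$\rho(D) := \max\,(\dim X)^{1/m},$$
the maximum being over $1 \leq m \leq r$ and the irreducible $\FF\SSS_m$-modules $X$
which occur in $D$. Clearly $\rho(D) = \rho(D \otimes \sgn) \geq 1$, and
$\rho(D') \leq \rho(D)$ if $D'$ occurs in $D$. The next statement is in the spirit
of the hook theorem of Amitsur and Regev \cite{AR}.

\begin{propo}\label{hook}
{\sl Let $D$ be an irreducible $\FF\SSS_r$-module and let
$k := \lceil 11\rho(D) \rceil$. Then $D$ is a composition factor of a module induced
from a one-dimensional module of a Young subgroup with at most $8k^2$ factors.
Consequently,
$$\La(D) \leq \left(1152\,\rho(D)^2\right)^r.$$}
\end{propo}

\begin{proof}
Such a Young subgroup has index at most $(8k^2)^r$, and $k \leq 12\rho(D)$. So it
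suffices to prove the first statement. Write $D = D^\lam$.

1) Let $\sigma$ be the $p$-core with column lengths
$k(p-1), (k-1)(p-1), \ldots, p-1$. It has size $m = (p-1)k(k+1)/2$, and its hook
lengths are less than $pk$. Since $m! > (m/e)^m$, we get
$$(\dim D^\sigma)^{1/m} > \frac{m}{epk} \geq \frac{k+1}{4e} > \frac{k}{11}
  \geq \rho(D).$$
Similarly, if $p \geq 2k$, then the square $(k^k)$ is a $p$-core of dimension
greater than $(k/2e)^{k^2}$. Hence neither of these two modules occurs in $D$ or in
$D \otimes \sgn$.

2) We claim that $\lam$ has fewer than $k(p-1)$ rows. If not, then $\lam$ contains
$\sigma$, by $p$-regularity. We show by induction on $|\lam|$ that $D^\sigma$ occurs
in $D^\lam$ for every $p$-regular $\lam \supseteq \sigma$; this contradicts 1).

Suppose that $\lam \neq \sigma$, and let $c_1, \ldots, c_N$ be its column lengths.
The numbers $t_i := c_i + (p-1)(i-1)$, for $1 \leq i \leq N$, are non-decreasing,
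and $t_N > k(p-1)$. Let $j$ be minimal with $t_j = t_N$, and let $A$ be the last
node of column $j$. Then $A$ is removable and lies outside $\sigma$. The partition
$\lam \setminus \{A\}$ is $p$-regular, because $c_{j-1} - c_j \leq p-2$ if $j > 1$.
The last nodes of the columns $j, \ldots, N$ all have the same residue $\alpha$. An
addable node above $A$ therefore has residue $\alpha - 1$ if it lies in one of the
columns $j+1, \ldots, N$, and residue $\alpha + c_N$ if it lies in column $N+1$. As
$1 \leq c_N \leq p-1$, Lemma \ref{normal} applies to $A$, and the claim follows.

Now $D$ is a composition factor of the permutation module on the cosets of
$\SSS_\lam$. So we are done if $p \leq 4k$, and we assume from now on that $p > 4k$.

3) Call a column of $\lam$ {\it middle} if its length is congruent modulo $p$ to an
integer in $[k,p-3k]$. We claim that there are fewer than $k$ middle columns.

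Otherwise, select $k$ of them. In addition, for each $0 \leq i < k$, select a
longest and a shortest column among those with length in $(i(p-1),(i+1)(p-1)]$, if
there are any. By 2) these intervals cover all column lengths. Hence the selected
columns form a $p$-regular partition $\mu$ with at most $3k$ columns, and $D^\mu$
occurs in $D$ by Lemma \ref{rowcol}(ii).

Consider the first $k$ passes over the column lengths of $\mu$. When a middle column
is reached, it has been lowered at most $k-1$ times, and $0 \leq y \leq 3k-1$. So it
is lowered again. By Lemma \ref{xu}, each of the first $k$ columns of $\mu^\MB$ has
length between $k$ and $3k$. These columns form a partition $\tau \supseteq (k^k)$
with all hook lengths less than $4k < p$. Thus $\tau$ is a $p$-core, and
$D^{(k^k)}$ occurs in $D^\tau$ by the ordinary branching rule. By Lemma
\ref{rowcol}(ii), $D^\tau$ occurs in $D^\mu \otimes \sgn$, and hence in
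$D \otimes \sgn$. This contradicts 1).

4) Put $h := p - 4k + 2$. For $0 \leq i < k$, let $\nu^i$ consist of the $h$ rows of
$\lam$, possibly empty, with indices $ip + k, \ldots, ip + p - 3k + 1$. A nonempty
column of $\nu^i$ of length less than $h$ comes from a middle column of $\lam$, so
there are fewer than $k$ of them. In the first pass over $\nu^i$ these short columns
are met first, and after them $y < k \leq p-h$. At a column of length $h$, the value
$y = p-h$ is not raised. Hence $(\nu^i)^\MB$ has at most $p - h = 4k-2$ rows. It
follows that $D^{\nu^i}$ is a composition factor of the module induced from the sign
module of a Young subgroup with at most $4k-2$ factors.

By 2), at most $k(4k-2)$ rows of $\lam$ belong to none of the $\nu^i$. Divide $\lam$
into these single rows and the partitions $\nu^i$, and apply Lemma \ref{rowcol}(i)
repeatedly. The resulting Young subgroup has at most $2k(4k-2) < 8k^2$ factors.
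\end{proof}

\subsection{Modules of large dimension}
The value of $\rho(D)$ may be attained on a small subgroup $\SSS_m$, in which case
Proposition \ref{hook} is wasteful. We remedy this by cutting $D$ into pieces on
which $\rho$ is nearly constant.

\begin{propo}\label{large}
{\sl Every irreducible $\FF\SSS_r$-module $D$ satisfies
$$\La(D) \leq 10^{4r}(\dim D)^3.$$}
\end{propo}

\begin{proof}
1) We construct integers $r = r_0 > r_1 > \ldots > r_t = 0$ and irreducible
$\FF\SSS_{r_i}$-modules $D_i$, starting with $D_0 = D$. If $r_i > 0$, choose an
$\FF\SSS_m$-module $X$ which attains $\rho_i := \rho(D_i)$. Put $r_{i+1} := r_i - m$,
and let $\SSS_m$ act on the last $m$ of the $r_i$ points. Let
$\varepsilon \in \FF\SSS_m$ be a primitive idempotent with $\varepsilon X \neq 0$.
Then $\varepsilon D_i$ is a nonzero $\SSS_{r_{i+1}}$-submodule of $D_i$, and its
dimension is the multiplicity of $X$ in $D_i{\downarrow_{\SSS_m}}$. Let $D_{i+1}$ be
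an irreducible submodule of $\varepsilon D_i$. Then
$\dim D_i \geq \dim X \cdot \dim D_{i+1}$. Therefore
\begin{equation}\label{peel}
  \dim D \geq \prod_{i=0}^{t-1}\rho_i^{\,r_i - r_{i+1}},
  \qquad \rho_0 \geq \rho_1 \geq \ldots \geq \rho_{t-1} \geq 1.
\end{equation}

2) For $j \geq 0$, let $m_j$ be the sum of $r_i - r_{i+1}$ over the indices $i$ with
$2^j \leq \rho_i < 2^{j+1}$. If $m_j > 0$, these indices form an interval
$u \leq i < v$. Since $D_v$ is a submodule of the restriction of $D_u$, we can choose
an irreducible $\SSS_{m_j}$-submodule $E_j$ of $\Hom_{\SSS_{r_v}}(D_v,D_u)$. Then
$D_v \boxtimes E_j$ embeds in $D_u$. In particular,
$\rho(E_j) \leq \rho_u < 2^{j+1}$. By Lemma \ref{rules} and Proposition \ref{hook},
$$\La(D_u) \leq \binom{r_u}{m_j}\left(1152 \cdot 4^{j+1}\right)^{m_j}\La(D_v).$$
The product of these binomial coefficients is $r!/\prod_j m_j!$. This is at most
$\prod_j 2^{(j+1)m_j}$, as one sees by expanding $(\sum_j 2^{-j-1})^r = 1$. Using
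(\ref{peel}), we conclude that
$$\La(D) \leq \prod_j\left(1152 \cdot 8^{j+1}\right)^{m_j}
  = 9216^r\Bigl(\prod_j 2^{jm_j}\Bigr)^3 \leq 10^{4r}(\dim D)^3. \qedhere$$
\end{proof}

\subsection{Modules of arbitrary dimension}
To remove the factor $10^{4r}$ we use common eigenvectors of disjoint permutations.
The same device underlies the notion of rank in \cite{KLT}.

\begin{propo}\label{sym}
{\sl Every irreducible $\FF\SSS_r$-module $D$ satisfies
$\La(D) \leq (\dim D)^{73}$.}
\end{propo}

\begin{proof}
1) We may assume that $\dim D > 1$. For $b \geq 9$, a nontrivial irreducible
$\FF\AAA_b$-module has dimension at least $b-2$, see \cite[Proposition 5.3.7]{KL}.
So the trivial bound $\La(D) \leq \sqrt{r!}$ suffices if $r < 100$, and we assume
that $r \geq 100$.

Let $m$ be minimal such that $\AAA_{r-m}$ fixes a nonzero vector of $D$. Then
$1 \leq m \leq r-2$. The fixed space contains an irreducible
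$(\SSS_{r-m} \times \SSS_m)$-submodule $E' \boxtimes E$ with $\dim E' = 1$. By Lemma
\ref{rules} and Proposition \ref{large},
\begin{equation}\label{level}
  \La(D) \leq \binom rm \La(E) \leq \left(\frac{10^4er}{m}\right)^m(\dim D)^3.
\end{equation}

2) Put $s := \lceil m/10 \rceil \leq r/9$, and choose $s$ disjoint sets of four
points. Let $g_i$ be an even permutation of the $i$th set, of order $3$ if
$p \neq 3$ and of order $2$ if $p = 3$. We claim that $g_1, \ldots, g_s$ have a common
eigenvector in $D$ with all eigenvalues different from $1$. Suppose that $i < s$ and
that $U \neq 0$ is such a common eigenspace for $g_1, \ldots, g_i$. Then $U$ is stable
under the simple group $\AAA_{r-4i}$ on the remaining points. This group acts
nontrivially on $U$, since $4i < m$. Hence the $p'$-element $g_{i+1}$ has an
eigenvalue different from $1$ on $U$, and the claim follows by induction.

Enlarge the $s$ sets to disjoint sets of size $b := \lfloor r/s \rfloor \geq 9$. By the
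claim, the restriction of $D$ to $(\AAA_b)^s$ has a composition factor which is
nontrivial on each of the $s$ factors. Thus
$$\dim D \geq (b-2)^s \geq x^s, \qquad \mbox{where } x := \frac{2r}{3s} \geq 6.$$
Finally, $s \leq m \leq 10s$ and $10^4er/s < 6^6x \leq x^7$. So (\ref{level}) gives
$\La(D) \leq x^{70s}(\dim D)^3 \leq (\dim D)^{73}$.
\end{proof}

\begin{corol}\label{alt}
{\sl There is an absolute constant $c$ such that $\La(W) \leq (\dim W)^c$ for every
irreducible $\FF L$-module $W$, where $L$ is $\AAA_r$ or its double cover and
$r \geq 8$.}
\end{corol}

\begin{proof}
Assume that $\dim W > 1$. If $W$ is a module for $\AAA_r$, then it lies under an
irreducible $\FF\SSS_r$-module $D$ with $\dim D \leq 2\dim W$. So
$\La(W) \leq \La(D) \leq (\dim W)^{146}$.

Otherwise $p$ is odd and $W$ is faithful for the double cover. The preimage of a
product of $\lfloor r/4 \rfloor$ disjoint Klein four-groups is a central product of
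quaternion groups. Hence $\dim W \geq 2^{\lfloor r/4 \rfloor} \geq 2^{r/8}$. Let $T$ be
a reduction modulo $p$ of a complex basic spin representation, so that
$\dim T \leq 2^{r/2} \leq (\dim W)^4$. An irreducible submodule $X$ of
$W \otimes T^*$ is a module for $\AAA_r$ of dimension at most $(\dim W)^5$, and $W$ is
a quotient of $X \otimes T$. Therefore $\La(W) \leq \La(X)\dim T$, and the first
case applies to $X$.
\end{proof}

\section{Groups of Lie type}

\subsection{Cross characteristic}
Let $S$ be a simple group of Lie type over $\FF_q$ whose underlying algebraic group
has rank $r$. By the theorem of Landazuri and Seitz \cite{LaSe}, there is an absolute
constant $\epsilon > 0$ such that
\begin{equation}\label{LS}
  \dim W \geq q^{\epsilon r}
\end{equation}
for every nontrivial irreducible projective representation $W$ of $S$ in
characteristic $0$ or in characteristic prime to $q$. Their method of restricting to a
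unipotent subgroup, applied recursively, gives what we need.

\begin{propo}\label{cross}
{\sl There is an absolute constant $c$ such that $\La(W) \leq (\dim W)^c$ whenever $L$
is quasisimple, $L/Z(L)$ is of Lie type in characteristic different from $p$, and $W$
is an irreducible $\FF L$-module.}
\end{propo}

\begin{proof}
1) We may assume that $W$ is nontrivial. Since $\La(W) \leq |L/Z(L)|^{1/2}$, the bound
(\ref{LS}) settles all groups of bounded rank. Thus we may assume that $L$ is a
central quotient of one of the groups
$$G_m = \SL_m(q),\quad \SU_m(q),\quad \Sp_m(q),\quad \Spin^{\delta}_m(q),$$
where in the last case $m$ is even if $q$ is even. If $q$ is even, then $\Sp_m(q)$
contains $\Omega^+_m(q)$ with index at most $2q^m$. By Lemma \ref{rules}(i) and
(\ref{LS}), this case follows from the orthogonal one, after increasing $c$. So we take
$q$ to be odd in the symplectic case. Choose $c \geq 12$ which works for all
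$m \leq 20$. We show by induction that it works for all $m$.

2) Let $m > 20$, and let $Q$ be the unipotent radical of the normalizer of a long root
subgroup. Then $Z(Q)$ is that root subgroup and $|Q| = q^{1+2d}$, where $d$ equals
$m-2$, $m-2$, $(m-2)/2$, $m-4$ in the four cases. The commutator map induces a
nondegenerate alternating $\FF_q$-form on $Q/Z(Q)$. So each nontrivial linear character
of $Z(Q)$ lies under a unique $\theta \in \Irr(Q)$, and $\theta(1) = q^d$.

Let $m' = m-2$ in the first three cases and $m' = m-4$ in the last. The standard
subgroup $G_{m'}$ normalizes $Q$ and centralizes $Z(Q)$. Moreover,
$$|G_m : G_{m'}| \leq q^{4m} \leq q^{12d}.$$
Since $G_{m'}$ has trivial Schur multiplier, $\theta$ extends to a character $\omega$ of
$Q \rtimes G_{m'}$. An element of $G_{m'} \cap Z(G_m)$ has order prime to $q$. In a
representation affording $\omega$ it acts as a scalar of determinant $1$, because
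$G_{m'}$ is perfect. As $\omega(1) = q^d$, this scalar is $1$. Hence $\omega$ is a
character of the image $H = Q \rtimes L_1$ of $Q \rtimes G_{m'}$ in $L$, where $L_1$ is
a central quotient of $G_{m'}$.

3) The $p'$-group $Z(Q)$ acts nontrivially on $W$. So $W{\downarrow_H}$ has an
irreducible submodule lying over some such $\theta$. By Clifford theory, this submodule
is $\overline{\omega} \otimes Y$, where $\overline\omega$ is the reduction of $\omega$
and $Y$ is an irreducible $\FF L_1$-module. By Lemma \ref{rules} and induction,
$$\La(W) \leq |L:H| \cdot q^d \cdot \La(Y) \leq q^{12d}(\dim Y)^c
  \leq (q^d\dim Y)^c \leq (\dim W)^c. \qedhere$$
\end{proof}

\subsection{Defining characteristic}
Here it is convenient to allow automorphisms from the start.

\begin{propo}\label{defining}
{\sl Let $L$ be a quasisimple central quotient of a finite group of Lie type of simply
connected type in characteristic $p$. Suppose that $L$ is normal in a finite group $A$,
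and that $W$ is an $\FF A$-module which is irreducible over $L$. Then
$\La_A(W) \leq |L|_p \cdot \dim W$.}
\end{propo}

\begin{proof}
By \cite{St,Cu}, the $L$-module $W$ is the restriction of an irreducible module for the
ambient algebraic group, and its highest weight space is the only line fixed by the
corresponding Sylow $p$-subgroup $U$ of $L$. The stabilizer $P$ of this line in $L$
contains $N_L(U)$, so it is parabolic. Since $A = LN_A(U)$, the stabilizer of the line
in $A$ has index $|L:P|$. Hence $\La_A(W) \leq |L:P|$ by Lemma \ref{rules}(i).

Let $\WC$ be the Weyl group of the $BN$-pair of $L$, let $s$ be its rank, and let $P$
correspond to the set $J$ of simple reflections. The Bruhat decomposition and the product
formula for the Poincar\'e polynomial of $\WC$ give
$$|L:N_L(U)| \leq |U|\sum_{w \in \WC}2^{-l(w)} \leq 2^s|U|, \qquad
  |P:N_L(U)| \geq |\WC_J| \geq 2^{|J|}.$$
Thus $|L:P| \leq 2^{s-|J|}|U|$. On the other hand, the $\WC$-translates of the highest
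weight space are $|\WC:\WC_J| \geq 2^{s-|J|}$ distinct weight spaces. So
$\dim W \geq 2^{s-|J|}$.
\end{proof}

\section{Arbitrary finite groups}

In this section we prove Theorem \ref{main2}. Fix an absolute constant $B_0$ so large
that every nonabelian simple group of order greater than $B_0$ is alternating or of Lie
type, has no exceptional Schur multiplier, and is not isomorphic both to a group of Lie
type and to an alternating group or a group of Lie type in another characteristic. It is
enough to prove the general form of the theorem for $B \geq B_0$. Call a simple group
{\it large} if it is of Lie type in characteristic $p$ and has order greater than $B$.
Let $\St(G)$ be the product of $|S|_p$ over the large composition factors $S$ of $G$.

A subgroup of $G$ may have large composition factors which $G$ does not have. The next
lemma shows that they are controlled by the index.

\begin{lemma}\label{subgroup}
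{\sl There is an absolute constant $c_1$ such that
$\St(H) \leq |G:H|^{c_1}\,\St(G)$ for all finite groups $H \leq G$.}
\end{lemma}

\begin{proof}
If $N \lhd G$, the inequality is the product of the inequalities for $H \cap N \leq N$
and $HN/N \leq G/N$. It is also transitive along chains of subgroups. So we may assume
that $G$ is simple and $H$ is maximal. We may also assume that $\St(H) > 1$, so that $G$
is nonabelian and $|G| > B$. Note that $\St(H) \leq |G|_p$. This settles the case where
$G$ is large.

Suppose that $G$ is of Lie type of rank $r$ over $\FF_q$, with $p \nmid q$. A Sylow
$p$-subgroup normalizes a maximal torus \cite[II.5.19]{SS}. The torus has order at most
$(q+1)^r$, and for classical types the $p$-part of the order of the Weyl group is at most
$4^r$. Hence $|G|_p \leq q^{cr}$ for an absolute constant $c$, and this is clear for
exceptional types. By (\ref{LS}), $|G:H| > q^{\epsilon r}$, and we are done.

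Finally, let $G = \AAA_r$, so that $|G|_p \leq 2^r$. The composition factors of an
intransitive maximal subgroup are cyclic or alternating, so $H$ is transitive. If $H$
preserves a system of $b > 1$ blocks of size $a > 1$, then
$$|G:H| \geq \prod_{i=1}^{b}\binom{ia-1}{a-1} \geq (b!)^{a-1} \geq 2^{r/4}.$$
If $H$ is primitive, then $|G:H| \geq \frac12\lfloor (r+1)/2 \rfloor! \geq 2^{r/4}$ by
Bochert's theorem. In both cases $\St(H) \leq |G:H|^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
1) For a simple group $S$ of Lie type of rank $r$ over $\FF_q$, the order of $\Out(S)$ is
bounded by a fixed power of $q^r$. By (\ref{LS}), Corollary \ref{alt} and Proposition
\ref{cross}, we can therefore choose an absolute constant $C \geq c_1 + 1$ such that
\begin{equation}\label{quasi}
  |\Out(S)| \cdot \La_L(W) \leq (\dim W)^C
\end{equation}
whenever $W$ is a nontrivial irreducible module for a quasisimple group $L$, and
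$S = L/Z(L)$ either has order at most $B_0$ or is not of Lie type in characteristic $p$.
Put $\kappa := C + \log_2 B$. We prove that
$$\La(V) \leq (\dim V)^\kappa\,\St(G)$$
for all finite groups $G$ and irreducible $\FF G$-modules $V$, by induction on $\dim V$.
The reduction follows the pattern of the proof of the Fong--Swan theorem.

We may assume that $V$ is faithful and that $\dim V > 1$. If $V = \Ind^G_H(W)$ with
$H < G$, then Lemmas \ref{rules} and \ref{subgroup} give
$$\La(V) \leq |G:H|(\dim W)^\kappa\,\St(H)
  \leq |G:H|^{c_1+1}(\dim W)^\kappa\,\St(G) \leq (\dim V)^\kappa\,\St(G).$$
So we may assume that $V$ is primitive.

2) Since $G$ is nonabelian, its generalized Fitting subgroup is not central. If the
Fitting subgroup is not central, let $N$ be the Fitting subgroup; it is a $p'$-group, as
$O_p(G) = 1$. Otherwise, let $N$ be the product of the conjugates of one component of
$G$. By primitivity, $V = U \otimes Y$, where $N$ acts faithfully and irreducibly on $U$
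and trivially on $Y$. We have $\dim U > 1$, because $N$ is not central. Every element of
$G$ has the form $x \otimes y$ with $x \in N_{\GL(U)}(N)$ and $y \in \GL(Y)$.

We claim that there are a finite group $M$ and a representation
$\tau : M \to \GL(U)$ such that $\FF^\times\tau(M) = N_{\GL(U)}(N)$, the group
$\tau^{-1}(\FF^\times)$ has order prime to $p$, and
\begin{equation}\label{model}
  \La_M(U) \leq (\dim U)^\kappa\,\St(N).
\end{equation}

Suppose first that $N$ is a $p'$-group. Take
$M := N \cdot (N_{\GL(U)}(N) \cap \SL(U))$, which is finite by Schur's lemma. As
$p \nmid \dim U$, the group $N$ has no nonzero fixed vector on the space
$\mathfrak{sl}(U)$ of endomorphisms of trace zero. Hence
$H^2(M,\mathfrak{sl}(U)) = H^2(M/N,\mathfrak{sl}(U)^N) = 0$. This group contains the
obstructions to lifting $\tau$ successively to the truncated Witt rings of $\FF$, with
determinant the Teichm\"uller lift of $\det\tau$. So $U$ lifts to characteristic zero,
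and $\La_M(U) = \dim U$.

3) Now suppose that $N$ is a product of $t$ conjugate components. As
$V{\downarrow_N}$ is homogeneous, we can write $U = W^{\otimes t}$ in such a way that the
$i$th component acts on the $i$th tensor factor as one and the same irreducible
quasisimple group $L \leq \SL(W)$. Let $S := L/Z(L)$, and put
$$A := N_{\GL(W)}(L) \cap \SL(W), \qquad M := A \wr \SSS_t,$$
with $M$ acting naturally on $W^{\otimes t}$. The group $A$ is finite, $Z(A)$ is a
$p'$-group of scalars, and $\tau^{-1}(\FF^\times) = Z(A)^t$. An element of $\GL(U)$ which
normalizes $N$ permutes the components. After multiplication by an element of $\SSS_t$, it
normalizes each component, and hence the algebra $\mathrm{End}(W)$ which that component
spans. It is then a tensor product of elements of $N_{\GL(W)}(L)$. So
$\FF^\times\tau(M) = N_{\GL(U)}(N)$.

Next we check that
\begin{equation}\label{forA}
  \La_A(W) \leq (\dim W)^\kappa\,\St(S).
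\end{equation}
If $S$ is of Lie type in characteristic $p$ and $|S| > B_0$, this follows from Proposition
\ref{defining}, since either $|S|_p = \St(S)$ or $|S|_p \leq B \leq (\dim W)^{\log_2B}$. In
the other cases we use (\ref{quasi}). Since $Z(A)$ is a $p'$-group, an irreducible
character of $L$ containing $W$ extends to a character of $LZ(A)$ containing $W$. As
$|A:LZ(A)| \leq |\Out(S)|$, Lemma \ref{rules}(i) yields (\ref{forA}).

Let $X$ be a reduction modulo $p$ of a complex representation of $A$ of degree $\La_A(W)$,
having $W$ as a subquotient. Then $X^{\otimes t}$ is a reduction of a complex
representation of $M$, and it has $W^{\otimes t}$ as an $M$-subquotient. So
$\La_M(U) \leq \La_A(W)^t$, which proves (\ref{model}).

4) In either case, consider the group
$$G^* := \{(x,y) \in M \times \GL(Y) \mid \tau(x) \otimes y \in G\}.$$
It maps onto $G$, with kernel isomorphic to the $p'$-group $\tau^{-1}(\FF^\times)$. Both
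$U$ and $Y$ are $\FF G^*$-modules, and they are irreducible because their tensor product
is. The image of $G^*$ in $\GL(Y)$ is, modulo scalars, a quotient of $G/N$. Since
$\dim Y < \dim V$, induction gives $\La_{G^*}(Y) \leq (\dim Y)^\kappa\,\St(G/N)$. Also,
$\La_{G^*}(U) \leq \La_M(U)$. By Lemma \ref{rules} and (\ref{model}),
$$\La_G(V) = \La_{G^*}(V) \leq (\dim U \cdot \dim Y)^\kappa\,\St(N)\,\St(G/N)
  = (\dim V)^\kappa\,\St(G). \qedhere$$
\end{proof}

\section{Representation growth}

\subsection{From characteristic zero to characteristic $p$}
Let $N = n^C\St_p(G)$. By Theorem \ref{main2}, every irreducible Brauer character of degree
at most $n$ is a constituent of one of the $R^0_N(G)$ irreducible characters of degree at
most $N$. Each of the latter has at most $N$ constituents. This proves Theorem
\ref{main1}(i). In the same way, the general form of Theorem \ref{main2} gives
\begin{equation}\label{bounded}
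  R^p_n(G) \leq n^\kappa \cdot R^0_{n^\kappa}(G), \qquad \kappa = C + \log_2B,
\end{equation}
if all composition factors of $G$ of Lie type in characteristic $p$ have order at most $B$.

The argument also gives a two-sided estimate in terms of the ordinary character table. Let
$t_n$ be the dimension of the space spanned by the restrictions to the $p$-regular classes
of the irreducible characters of degree at most $n$. It is enough to count the constituents
of characters which form a basis of this space. Hence
$$t_n \leq R^p_n(G) \leq N \cdot t_N.$$

\subsection{From two primes to characteristic zero}
The only information about simple groups needed here is the following.

\begin{lemma}\label{zeta}
{\sl There is an absolute constant $s_0 > 0$ such that
$\sum_{1_L \neq \eta \in \Irr(L)}\eta(1)^{-s_0} \leq 1$ for every finite quasisimple group
$L$.}
\end{lemma}

\begin{proof}
There is an absolute constant $c$ with $R^0_n(L) \leq n^c$ for all $n$ and $L$. For covers of
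alternating groups this is \cite[Theorem 1.1(ii)]{GLT}, which is proved there for
characteristic zero as well. For groups of Lie type, the number of conjugacy classes is
bounded by a fixed power of $q^r$, see \cite{LP}, and we apply (\ref{LS}). Only finitely many
groups remain. Now take $s_0 = c+2$.
\end{proof}

We will show that a complex character is determined, up to polynomially many choices, by one
suitably chosen constituent modulo each of two primes. The statement is formulated relative
to a central character and with weights, so that it can be proved by induction.

\begin{propo}\label{two}
{\sl Let $p$ and $\ell$ be distinct primes, and let $s := s_0 + 4$. Let $G$ be a finite
group, $Z \leq Z(G)$ and $\theta \in \Irr(Z)$. Then one can assign to each
$\chi \in \Irr(G \mid \theta)$ constituents $\varphi_\chi \in \IBR_p(G)$ and
$\psi_\chi \in \IBR_\ell(G)$ of its reductions, in such a way that for every pair
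$(\varphi,\psi)$,
\begin{equation}\label{fibre}
  \sum_{\chi\,:\,(\varphi_\chi,\psi_\chi) = (\varphi,\psi)}\chi(1)^{-s} \leq 1.
\end{equation}}
\end{propo}

\begin{proof}
1) We use induction on $|G:Z|$, the case $G = Z$ being trivial. Let $M/Z$ be a minimal normal
subgroup of $G/Z$. Let $\eta$ run over representatives of the $G$-orbits on
$\Irr(M \mid \theta)$. Every $\chi \in \Irr(G \mid \theta)$ lies over exactly one of them.

Fix $\eta$, and let $I$ be its inertia group and $t := |G:I|$. By Clifford theory
\cite[Chapter 11]{Is}, there is a central extension $\hat I$ of $I$ by a finite group $Z_1$,
containing a normal copy of $M$, such that $\eta$ extends to some
$\hat\eta \in \Irr(\hat I)$. Put $G_1 := \hat I/M$, and let $\theta_1$ be the inverse of the
linear character of $Z_1$ under $\hat\eta$. Then
$$\chi_1 \mapsto \chi = \Ind^G_I(\hat\eta\chi_1)$$
is a bijection from $\Irr(G_1 \mid \theta_1)$ to $\Irr(G \mid \eta)$, and
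$\chi(1) = t\,\eta(1)\chi_1(1)$. As $|G_1:Z_1| = |I:M| < |G:Z|$, we may fix an assignment as in
the proposition for $(G_1,Z_1,\theta_1)$.

2) Next we fix a composition factor $X$ of the reduction of $\hat\eta$ modulo $p$. If $M/Z$ is
abelian, any choice will do. Otherwise, $M$ is a central product of $Z$ and quasisimple groups
$L_1, \ldots, L_k$. Then $\eta$ is determined by the characters $\eta_i \in \Irr(L_i)$ under
it, and $\eta(1) = \prod_i\eta_i(1)$. Call $J = \{i \mid \eta_i \neq 1_{L_i}\}$ the
{\it support} of $\eta$, and define the support of an irreducible Brauer character of $M$
similarly. For $i \in J$, the group $L_i/\ker\eta_i$ is not a $p$-group, so the reduction of
$\eta_i$ has a nontrivial constituent. Hence the reduction of $\eta$ has a constituent $\mu$
with support $J$. We choose $X$ to lie over $\mu$.

Given $\chi_1$, let $V_1$ afford $\varphi_{\chi_1}$. Then $Z_1$ acts trivially on
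$X \otimes V_1$. Let $V$ be an irreducible {\it quotient} of $\Ind^G_I(X \otimes V_1)$, and let
$\varphi_\chi$ be its Brauer character. This is a constituent of the reduction of $\chi$. Define
$\psi_\chi$ in the same way in characteristic $\ell$.

3) We bound the contribution of a fixed $\eta$ to (\ref{fibre}). By Frobenius reciprocity,
$V_1$ embeds in the $\hat I$-module $X^* \otimes V$. Moreover,
$\dim V_1 \geq \dim V/(t\dim X)$. So for a given $V$ there are at most
$t(\dim X)^2 \leq t\,\eta(1)^2$ possibilities for the isomorphism class of $V_1$. The same holds
in characteristic $\ell$. Thus a given pair $(\varphi,\psi)$ arises from at most $t^2\eta(1)^4$
pairs $(\varphi_{\chi_1},\psi_{\chi_1})$. Applying the induction hypothesis to each of these
pairs, we see that the contribution of $\eta$ is at most
$$t^2\eta(1)^4 \cdot (t\,\eta(1))^{-s} \leq \eta(1)^{-s_0}.$$

4) It remains to see which $\eta$ can contribute. Suppose that $M/Z$ is a $q$-group for a prime
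$q$. Since $p \neq \ell$, we may assume by symmetry that $q \neq p$. The group $M$ is the direct
product of its Sylow $q$-subgroup $Q$ and a subgroup of $Z$. So $\eta$ is determined by the
irreducible character $\eta{\downarrow_Q}$. As $Q$ is a normal $p'$-subgroup of $G$, the
constituents of $\varphi_\chi{\downarrow_Q}$ are the $G$-conjugates of $\eta{\downarrow_Q}$.
Hence at most one $\eta$ contributes, and (\ref{fibre}) follows from 3).

If $M/Z$ is nonabelian, then the constituents of $\varphi_\chi{\downarrow_M}$ are
$G$-conjugates of $\mu$. So $\varphi$ determines the support $J$ of $\eta$ up to the action of
$G$. Each contributing orbit therefore contains a character with one fixed support $J$. By 3)
and Lemma \ref{zeta}, the sum in (\ref{fibre}) is at most
$$\prod_{i \in J}\ \sum_{1_{L_i} \neq \eta_i \in \Irr(L_i)}\eta_i(1)^{-s_0} \leq 1. \qedhere$$
\end{proof}

Take $Z = 1$ in Proposition \ref{two}. If $\chi(1) \leq n$, then $\varphi_\chi$ and $\psi_\chi$
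have degree at most $n$. By (\ref{fibre}), each pair is assigned to at most $n^s$ such characters
$\chi$. Hence $R^0_n(G) \leq n^sR^p_n(G)R^\ell_n(G)$, and the proof of Theorem \ref{main1} is
complete.

\subsection{Profinite and arithmetic groups}
For a profinite group $G$ and any $p \geq 0$, the number $R^p_n(G)$ is the supremum of the
corresponding numbers for its finite continuous quotients. So Theorem \ref{main3}(i) follows from
Theorem \ref{main1}(ii), and Theorem \ref{main3}(ii) follows from (\ref{bounded}).

\begin{proof}[Proof of Corollary \ref{arith}]
Since $\Gamma$ is finitely generated, its representations over $\overline{\FF}_p$ have finite
image. So we must bound $R^p_n(G)$, where $G$ is the profinite completion of $\Gamma$. Lubotzky
and Martin \cite{LM} proved that an arithmetic group with finite congruence kernel has
polynomially many irreducible complex representations of each degree. Thus $G$ has PRG in
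characteristic $0$.

By strong approximation and the finiteness of the congruence kernel, $G$ has an open subgroup
$H \cong \prod_{v \notin S}H_v$, with $H_v$ open in $\GC(\OC_v)$. We can arrange that for each $v$
either $H_v$ is a pro-$p_v$ group, where $p_v$ is the residue characteristic, or $\GC$ has good
reduction at $v$ and $H_v = \GC(\OC_v)$. The group $H$ does not depend on $p$. With $t = |G:H|$,
Frobenius reciprocity gives
$$R^0_n(H) \leq t\,R^0_{tn}(G), \qquad R^p_n(G) \leq t\,R^p_n(H).$$

Write $H = H' \times H''$, where $H'$ is the product over the places above $p$. Every composition
factor of $H''$ of Lie type in characteristic $p$ has order at most $B_0$. By (\ref{bounded}),
$R^p_n(H'') \leq n^\kappa R^0_{n^\kappa}(H)$ with $\kappa$ absolute. An irreducible
$\FF H'$-module factors through a product of finite groups $\GC(\FF_v)$, with
$\sum_v[\FF_v:\FF_p] \leq [K:\QQ]$. By Steinberg's tensor product theorem \cite{St}, it is
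specified by at most $[K:\QQ]$ restricted irreducible modules of a simple algebraic group, and its
dimension is the product of their dimensions. By \cite[Theorem 1.1(i)]{GLT}, there are at most
$n^{3.8}$ restricted irreducible modules of dimension at most $n$. Hence
$$R^p_n(G) \leq t \cdot n^{3.8[K:\QQ]} \cdot n^\kappa R^0_{n^\kappa}(H).$$
The right-hand side is polynomially bounded and does not depend on $p$.
\end{proof}

\begin{thebibliography}{AKOV}

\bibitem[AR]{AR} S. A. Amitsur and A. Regev, PI-algebras and their cocharacters,
{\it J. Algebra} {\bf 78} (1982), 248--254.

\bibitem[AKOV]{AKOV} N. Avni, B. Klopsch, U. Onn and C. Voll, Arithmetic groups, base change,
and representation growth, {\it Geom. Funct. Anal.} {\bf 26} (2016), 67--135.

\bibitem[BF]{BF} R. Brauer and W. Feit, An analogue of Jordan's theorem in characteristic $p$,
{\it Ann. of Math.} {\bf 84} (1966), 119--131.

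\bibitem[BK]{BK} J. Brundan and J. Kujawa, A new proof of the Mullineux conjecture,
{\it J. Algebraic Combin.} {\bf 18} (2003), 13--39.

\bibitem[Co]{Co} M. J. Collins, Modular analogues of Jordan's theorem for finite linear groups,
{\it J. Reine Angew. Math.} {\bf 624} (2008), 143--171.

\bibitem[CKV]{CKV} G. Corob Cook, S. Kionke and M. Vannacci, Counting irreducible modules for
profinite groups, arXiv:2110.06761.

\bibitem[Cu]{Cu} C. W. Curtis, Modular representations of finite groups with split
$(B,N)$-pairs, in: {\it Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in
Math. {\bf 131}, Springer, 1970.

\bibitem[Gr]{Gr} J. A. Green, {\it Polynomial Representations of $\GL_n$}, Lecture Notes in Math.
{\bf 830}, Springer, 1980.

\bibitem[GLT]{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, Representation growth in positive
characteristic and conjugacy classes of maximal subgroups, {\it Duke Math. J.} {\bf 161} (2012),
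107--137; arXiv:1009.2437.

\bibitem[Is]{Is} I. M. Isaacs, {\it Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[J]{J} G. D. James, On the minimal dimensions of irreducible representations of symmetric
groups, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 94} (1983), 417--424.

\bibitem[KL]{KL} P. B. Kleidman and M. W. Liebeck, {\it The Subgroup Structure of the Finite
Classical Groups}, Cambridge University Press, 1990.

\bibitem[K]{K} A. S. Kleshchev, On decomposition numbers and branching coefficients for symmetric
and special linear groups, {\it Proc. London Math. Soc.} {\bf 75} (1997), 497--558.

\bibitem[KLT]{KLT} A. Kleshchev, M. Larsen and P. H. Tiep, Level, rank, and tensor growth of
representations of symmetric groups, arXiv:2212.06256.

\bibitem[KMT]{KMT} A. Kleshchev, L. Morotti and P. H. Tiep, Lower bounds for dimensions of
irreducible representations of symmetric groups, arXiv:1903.09853.

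\bibitem[KPS]{KPS} B. Klopsch, M. Piccolo and B. Sp\"ath, Representation growth of
quasi-semisimple profinite groups, arXiv:2604.21720.

\bibitem[LaSe]{LaSe} V. Landazuri and G. M. Seitz, On the minimal degrees of projective
representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

\bibitem[LL]{LL} M. Larsen and A. Lubotzky, Representation growth of linear groups,
{\it J. Eur. Math. Soc.} {\bf 10} (2008), 351--390.

\bibitem[LP]{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a
finite group, {\it J. Algebra} {\bf 198} (1997), 538--562.

\bibitem[LM]{LM} A. Lubotzky and B. Martin, Polynomial representation growth and the congruence
subgroup problem, {\it Israel J. Math.} {\bf 144} (2004), 293--316.

\bibitem[N]{N} G. Navarro, {\it Characters and Blocks of Finite Groups}, Cambridge University
Press, 1998.

\bibitem[SS]{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in: {\it Seminar on Algebraic
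Groups and Related Finite Groups}, Lecture Notes in Math. {\bf 131}, Springer, 1970.

\bibitem[St]{St} R. Steinberg, Representations of algebraic groups, {\it Nagoya Math. J.}
{\bf 22} (1963), 33--56.

\bibitem[Xu]{Xu} M. Xu, On Mullineux' conjecture in the representation theory of symmetric groups,
{\it Comm. Algebra} {\bf 25} (1997), 1797--1803.

\end{thebibliography}

\end{document}
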